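\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{fact}{Fact}[section]
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Zn}{\mathbb{Z}/n\mathbb{Z}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Nonabelian cohomology in Lie groups via shortest geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{nonabelian cohomology, twisted orbit, bi-invariant metric.}

\subjclass[2020]{20J06; 22E15; 57S15.}

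\begin{abstract}
Let $\ZZ$ act on a connected compact Lie group $G$, and let $T$ be a
maximal torus of the fixed group. An and Wang proved that surjectivity
of $H^1(\ZZ,T)\to H^1(\ZZ,G)$, finiteness of its kernel, and finiteness
of all its fibers are each equivalent to $1$-semisimplicity of the
action. We give a short proof. For a suitable bi-invariant metric,
which the action need not preserve, a cocycle closest to the identity
in its class lies on a fixed one-parameter subgroup. No algebraic
topology and no reduction to semisimple groups is needed. We also
prove their theorems on finite groups and on $\Zn$, without assuming
the structure theory of maximal compact subgroups.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that a group $A$ acts on a Lie group $G$ by Lie group
automorphisms. Write $Z^1(A,G)$ for the set of cocycles, that is, of
maps $\alpha:A\to G$ with $\alpha(ab)=\alpha(a)\,a(\alpha(b))$. The
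group $G$ acts on this set by $\alpha^g(a)=g^{-1}\alpha(a)\,a(g)$. The
orbits are the cohomology classes, and they form the pointed set
$H^1(A,G)$. We write $G^A_0$ for the identity component of the fixed
group.

An and Wang \cite{AW} studied these sets for connected $G$. Their most
substantial theorem, and the main subject of this paper, concerns
$A=\ZZ$. Call an automorphism $\sigma$ of $G$ \emph{$1$-semisimple} if
$1-d\sigma$ and $(1-d\sigma)^2$ have the same kernel.

\begin{theorem}[\cite{AW}, Theorem 1.3]\label{T:Z}
Let $\ZZ$ act on a connected compact Lie group $G$ through the powers
of an automorphism $\sigma$. For a maximal torus $T$ of $G_0^\ZZ$,
consider the natural map $i_1:H^1(\ZZ,T)\to H^1(\ZZ,G)$. Each of the
following conditions implies the other three.\\
(i) $\sigma$ is $1$-semisimple;\\
(ii) $i_1$ is onto;\\
(iii) $i_1$ has finite kernel;\\
(iv) $i_1$ has finite fibers.
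\end{theorem}

The proof in \cite{AW} treats semisimple groups and tori separately.
For semisimple groups, surjectivity comes from the Lefschetz Fixed
Point Theorem on $G/T$, together with four results on fixed sets of
isometries and on compact homogeneous spaces. The two cases are then
combined through a finite covering, exact sequences, and twisting. The
sequel \cite{An} takes the theorem as its starting point.

Other approaches are known when $\sigma$ preserves a bi-invariant
metric, as it does if $G$ is semisimple. Statement (ii) then belongs to
the theory of disconnected compact groups (see \cite{Si} and \cite{BD},
Section IV.4). Both (ii) and (iv) also follow from the hyperpolarity of
the so-called $\sigma$-actions \cite{Co,HPTT}. That theory is the
closest antecedent of our proof. However, a $1$-semisimple automorphism
may preserve no metric at all, as hyperbolic automorphisms of tori
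show.

Our observation is that $\sigma$-invariance of the metric is
unnecessary. It is enough that the kernel and the image of $1-d\sigma$
be perpendicular, and \emph{a bi-invariant metric with this property
exists exactly when $\sigma$ is $1$-semisimple}. With such a metric,
(ii) and (iv) follow from two differentiations, carried out on $G$
itself. The converse implications take a few lines each.

The individual tools are not new. Lemma \ref{L:nearest} is a case of
the standard fact that the geodesics normal to one orbit of a proper
isometric action reach all orbits (\cite{Go}, Section 1.1); we prove it
with an explicit curve. Conjugation into $T$ is done by Hunt's method
\cite{Hu}. Tangent spaces are used to prove finiteness for semisimple
groups in \cite{AW}, Lemma 4.4, and Sard's theorem is used for a
related dimension count in \cite{An}, Section 2.

For completeness we also prove the other three theorems on which the
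results of \cite{AW} rest. The first two concern finite groups.

\begin{theorem}[\cite{AW}, Theorem 1.1]\label{T:A}
If a finite group $A$ acts on a connected Lie group $G$, then some
maximal compact subgroup $K$ of $G$ is $A$-invariant. For any such $K$,
the inclusion induces a bijection $H^1(A,K)\to H^1(A,G)$.
\end{theorem}

\begin{theorem}[\cite{AW}, Theorem 1.2]\label{T:comp}
For $A$ and $G$ as in Theorem \ref{T:A}, the cohomology classes are the
connected components of $Z^1(A,G)\subset G^{|A|}$. They are closed
submanifolds of $G^{|A|}$, and their number is finite.
\end{theorem}

\begin{theorem}[\cite{AW}, Theorem 1.4]\label{T:Zn}
If $\Zn$ acts on a connected Lie group $G$, and $T$ is maximal among
the compact tori of $G_0^{\Zn}$, then $H^1(\Zn,T)\to H^1(\Zn,G)$ is
onto.
\end{theorem}

In \cite{AW}, Theorem \ref{T:A} is deduced from the conjugacy of
maximal compact subgroups and an equivariant product decomposition
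(\cite{Ho}, Theorem XV.3.1). The extension to compact $A$ in \cite{ALW}
follows the same route. We assume neither result. Instead we run the
classical induction behind them (\cite{Iw}; \cite{Ho}, Chapter XV;
\cite{Bo}, Chapter VII) on a property of subgroups that is visibly
transitive, so that the full decomposition never has to be assembled.
The saving here is modest, and a reader willing to quote \cite{Ho} will
find the deduction in \cite{AW} shorter. Theorems \ref{T:comp} and
\ref{T:Zn} are obtained essentially as in \cite{AW}, the former by
Weil's rigidity argument \cite{We}.

Section 2 translates the cohomology of cyclic groups into twisted
orbits. Section 3 contains the whole proof of Theorem \ref{T:Z}.
Section 4, which is independent of it, proves Theorems \ref{T:A} and
\ref{T:comp}. Section 5 proves Theorem \ref{T:Zn}.

\section{Preliminaries on twisted orbits}

Let $\sigma$ be an automorphism of $G$. We use the same letter for its
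differential on the Lie algebra $\g$. The \emph{twisted orbit} of
$z\in G$ is
$$O_z=\{gz\sigma(g)^{-1}\mid g\in G\}.$$
We identify all tangent spaces of $G$ with $\g$ by right translation.
Differentiating $e^{uW}ze^{-u\sigma W}z^{-1}$ at $u=0$ then gives
\begin{equation}\label{E:tangent}
T_zO_z=\{W-\Ad(z)\sigma W\mid W\in\g\}.
\end{equation}

If $\ZZ$ acts through $\sigma$, evaluation at $1$ is a bijection
$Z^1(\ZZ,G)\to G$ which takes cohomology classes to twisted orbits. For
a torus $T$ fixed pointwise by $\sigma$, this gives $H^1(\ZZ,T)=T$.
Thus \emph{the fiber of $i_1$ over a twisted orbit $O$ is $O\cap T$},
and the kernel of $i_1$ is $O_e\cap T$. If $\sigma^n=1$, evaluation at
$1$ likewise identifies $H^1(\Zn,G)$ with the set of twisted orbits of
those $z$ for which $z\sigma(z)\cdots\sigma^{n-1}(z)=e$.

\section{Nonabelian cohomology of $\ZZ$}

Let $G$, $\sigma$ and $T$ be as in Theorem \ref{T:Z}, and let $\ft$ be
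the Lie algebra of $T$. Apart from Sard's theorem, we need only the
following textbook facts.

\begin{fact}[\cite{Kn}, Section IV.4; \cite{Mi}, Sections 10 and
21]\label{F:compact}
(i) We have $\g=\fz\oplus\fs$, where $\fz$ is the center and
$\fs=[\g,\g]$. The Killing form $\kappa$ is negative definite on
$\fs$.\\
(ii) An $\Ad(G)$-invariant inner product on $\g$ defines a bi-invariant
Riemannian metric on $G$, and each $z\in G$ can be written as $e^X$
with $|X|=\mathrm{dist}(e,z)$.
\end{fact}

Put
$$\fa=\ker(1-\sigma),\qquad \fb=\im(1-\sigma).$$
Since $\dim\fa+\dim\fb=\dim\g$, the automorphism $\sigma$ is
$1$-semisimple if and only if $\fa\cap\fb=0$, and if and only if
$\fa+\fb=\g$. The space $\fa$ is the Lie algebra of $G_0^\ZZ$. By
maximality of $T$, an element of $\fa$ commuting with $\ft$ lies in
$\ft$.

\begin{lemma}\label{L:metric}
We always have $\fs\subset\fa+\fb$ and
$\fa\cap\fb\subset(1-\sigma)\fz$. If $\sigma$ is $1$-semisimple, then
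$\fa=\fb^\perp$ for some $\Ad(G)$-invariant inner product on $\g$.
\end{lemma}

\begin{proof}
The map $\sigma$ preserves $\fz$ and $\fs$, and it is an isometry of
$(\fs,-\kappa)$. So the kernel and the image of $1-\sigma$ on $\fs$ are
orthogonal complements, which gives both inclusions. If $\sigma$ is
$1$-semisimple, the kernel and the image of $1-\sigma$ on $\fz$ are
complementary. Choose an inner product on $\fz$ making them
perpendicular, and take its orthogonal sum with $-\kappa|_\fs$. The sum
is $\Ad(G)$-invariant because $G$ acts trivially on $\fz$.
\end{proof}

\begin{lemma}\label{L:nearest}
For any $\Ad(G)$-invariant inner product on $\g$, each twisted orbit
$O$ contains a point $e^X$ with $X\perp\fb$.
\end{lemma}

\begin{proof}
As $O$ is compact, we can choose $X$ with $e^X\in O$ and
$|X|=\mathrm{dist}(e,O)$. For every $W\in\g$, the curve
$$\gamma(u)=e^{uW}e^{uX}e^{-u\sigma W},\qquad 0\le u\le1,$$
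runs from $e$ to a point of $O$. The metric is bi-invariant and
$\Ad(e^{uX})$ is an isometry fixing $X$. Hence, uniformly in $u$,
$$|\gamma'(u)|^2=|X+W-\Ad(e^{uX})\sigma W|^2
=|X|^2+2\langle X,W-\sigma W\rangle+O(|W|^2).$$
If $\langle X,W-\sigma W\rangle\ne0$ for some $W$, a small multiple of
$W$ of the appropriate sign gives a curve of length less than $|X|$.
This is impossible, so $X\perp\fb$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Z}]
In the first two steps we use the inner product of Lemma
\ref{L:metric}.

``(i)$\Rightarrow$(ii)''. By Lemma \ref{L:nearest}, a twisted orbit $O$
contains a point $e^X$ with $X\in\fb^\perp=\fa$. It then contains
$e^{\Ad(h)X}$ for all $h\in G_0^\ZZ$. Let $Y\in\ft$ generate a dense
one-parameter subgroup of $T$, and replace $X$ by a point of
$\Ad(G_0^\ZZ)X$ at which $\langle\,\cdot\,,Y\rangle$ is largest. Then
$$0=\langle[W,X],Y\rangle=\langle W,[X,Y]\rangle
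\qquad\text{for all }W\in\fa,$$
so $[X,Y]=0$. Thus $X$ commutes with $\ft$, whence $X\in\ft$ and
$e^X\in O\cap T$.

``(i)$\Rightarrow$(iv)''. For $t\in T$, $Y\in\ft$ and $W\in\g$ we have
$$\langle Y,W-\Ad(t)\sigma W\rangle=\langle Y,W-\sigma W\rangle=0.$$
By \eqref{E:tangent}, the compact submanifolds $O$ and $T$ are
perpendicular wherever they meet. If $O\cap T$ were infinite, it would
have an accumulation point. In a chart around that point, a limit of
unit secant vectors would be tangent to both $O$ and $T$, a
contradiction.

``(iv)$\Rightarrow$(iii)''. The kernel is one of the fibers.

``(iii)$\Rightarrow$(i)''. Let $X\in\fa\cap\fb$. By Lemma
\ref{L:metric}, $X=W-\sigma W$ with $W\in\fz$. In particular $X$ is
central, so $X\in\ft$. For every real $u$, the point
$e^{uX}=e^{uW}\sigma(e^{uW})^{-1}$ lies in the finite set $O_e\cap T$.
Hence $X=0$.

``(ii)$\Rightarrow$(i)''. The map $G\times T\to G$,
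$(g,t)\mapsto gt\sigma(g)^{-1}$, is onto. By Sard's theorem its
differential is onto at some point, and by equivariance we may take
that point to be $(e,t)$. So $\g=\ft+T_tO_t$. Now
$$W-\Ad(t)\sigma W=(1-\sigma)W+(1-\Ad(t))\sigma W\in\fb+\fs.$$
By \eqref{E:tangent} and Lemma \ref{L:metric}, it follows that
$\g=\fa+\fb$.
\end{proof}

\section{Nonabelian cohomology of finite groups}

In this section we prove Theorems \ref{T:A} and \ref{T:comp}. Call a
closed subgroup $H$ of a Lie group $L$ \emph{controlling} if every
compact subgroup $B$ of $L$ satisfies the following two conditions.
\begin{itemize}
\item[(C1)] There is $x\in L$ with $x^{-1}Bx\subset H$.
\item[(C2)] If $x\in L$ and both $B$ and $x^{-1}Bx$ lie in $H$, then
$x\in Z_L(B)_0H$.
\end{itemize}
Here $Z_L(B)_0$ is the identity component of the centralizer.
Conjugates of controlling subgroups are controlling. The property is
also transitive: if $M$ is controlling in $H$ and $H$ in $L$, then $M$
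is controlling in $L$. This is clear for (C1). For (C2), write $x=zh$
with $z\in Z_L(B)_0$ and $h\in H$. Then
$h^{-1}Bh=x^{-1}Bx\subset M$, so $h\in Z_H(B)_0M$.

\begin{proposition}\label{P:control}
A Lie group $L$ with finitely many components has a compact controlling
subgroup with the same number of components.
\end{proposition}

The proof needs one fact about semisimple Lie algebras and one lemma.

\begin{fact}[\cite{Kn}, Chapters I, IV and VI]\label{F:ss}
Let $\fq$ be a real semisimple Lie algebra with Killing form $\kappa$.
All derivations of $\fq$ are inner, and $\fq$ has an involutive
automorphism $\theta$ for which $-\kappa(X,\theta Y)$ is an inner
product. If $\kappa$ is negative definite, every connected Lie group
with Lie algebra $\fq$ is compact.
\end{fact}

\begin{lemma}\label{L:step}
Let $Q$ be a noncompact Lie group with finitely many components and Lie
algebra $\fq$. Suppose that all nontrivial closed connected normal
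subgroups of $Q$ are cocompact. Then there are a closed subgroup $S$
and an $\Ad(S)$-invariant subspace $\fp\ne0$ of $\fq$ such that\\
(a) $(Y,s)\mapsto e^Ys$ is a homeomorphism $\fp\times S\to Q$;\\
(b) every compact subgroup $B$ of $Q$ fixes a point of $Q/S$.
\end{lemma}

\begin{proof}
Suppose first that $\fq$ is not semisimple. Take the last nonzero term
of the derived series of its radical, and let $V$ be the closure of the
corresponding connected subgroup. Then $V$ is connected, abelian and
normal. Its largest compact torus is normal in $Q$ and is not
cocompact, so it is trivial. Thus $V$ is a nonzero vector group, and
$Q/V$ is compact.

Write $V$ additively and put $x\cdot v=xvx^{-1}$. Local sections and a
partition of unity on $Q/V$ give a continuous $f:Q\to V$ with
$f(vx)=v+f(x)$. Using normalized Haar measure, set
$$c(x)=\int_{Q/V}y^{-1}\cdot\big(f(yx)-f(y)\big)\,dy;$$
the integrand depends only on the coset of $y$. Then $c(v)=v$ for
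$v\in V$, and the substitution $y\mapsto yx$ gives
$c(xx')=c(x)+x\cdot c(x')$. So $Q$ acts on $V$ by the affine maps
$v\mapsto x\cdot v+c(x)$, with $V$ acting by translations. Let $S$ be
the stabilizer of $0$ and $\fp$ the Lie algebra of $V$. Then (a) holds,
the $V$-component of $x$ being $c(x)$. For (b), take the barycenter of a
$B$-orbit in $V\cong Q/S$.

Now let $\fq$ be semisimple, with the inner product of Fact \ref{F:ss}.
Adjoints are given by $(\ad Y)^*=-\ad\theta Y$ and
$\Ad(x)^*=\theta\Ad(x)^{-1}\theta$. Put
$$\fp=\{Y\in\fq\mid \ad Y\text{ is symmetric}\},\qquad
S=\{x\in Q\mid\Ad(x)\text{ is orthogonal}\}.$$
The space $\fp$ is $\Ad(S)$-invariant. It is nonzero, since otherwise
$\theta=1$ and $Q$ is compact. For $x\in Q$, the operator
$P=\Ad(x)\Ad(x)^*$ is a positive definite automorphism. Its eigenspaces
satisfy $[\fq_\lambda,\fq_\mu]\subset\fq_{\lambda\mu}$, so $\log P$ is
a symmetric derivation. Hence $P=e^{2\ad Y}$ for a unique $Y\in\fp$,
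which depends continuously on $x$. This equation says precisely that
$e^{-Y}x\in S$, which proves (a).

For (b), use the Hilbert--Schmidt norm to define the $B$-invariant
function
$$F(xS)=\int_B\|\Ad(x^{-1}b)\|^2\,db$$
on $Q/S$. If $Y\in\fp$, and $\ad Y$ has orthonormal eigenvectors $v_i$
with eigenvalues $\lambda_i$, then
$$F(xe^{uY}S)=\sum_ic_ie^{-2u\lambda_i},\qquad
c_i=\int_B|\Ad(x^{-1}b)^*v_i|^2\,db.$$
For fixed $x$, the $c_i$ have a positive lower bound independent of
$Y$. Also $\sum\lambda_i=0$, because $\fq=[\fq,\fq]$. So
$F(e^YS)\to\infty$ as $Y\to\infty$, and $F$ attains its minimum. By
(a), any two distinct points of $Q/S$ lie on a curve $xe^{uY}S$ with
$Y\ne0$, along which $F$ is strictly convex. The minimum point is
therefore unique, and so it is fixed by $B$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:control}]
We use induction on $\dim L$, and may assume that $L$ is noncompact.
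Choose a closed connected normal subgroup $N$ of largest dimension such
that $Q=L/N$ is noncompact. Lemma \ref{L:step} applies to $Q$. Let
$\pi:L\to Q$ be the projection and put $H=\pi^{-1}(S)$. By (a), $H$ has
as many components as $L$ and has smaller dimension. By induction and
transitivity, it suffices to show that $H$ is controlling.

Condition (C1) follows from (b). For (C2), write $\pi(x)S=e^YS$ with
$Y\in\fp$. This point is fixed by $\pi(B)\subset S$, so
$e^{\Ad(\pi(b))Y}S=e^YS$ for all $b\in B$. By (a), $Y$ is fixed by
$\pi(B)$. Averaging any lift of $Y$ over $B$ gives an $\Ad(B)$-fixed
lift $Y'$ in the Lie algebra of $L$. Then
$x\in e^{Y'}H\subset Z_L(B)_0H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:A}]
Let $L=G\rtimes A$. By Proposition \ref{P:control} and (C1), $A$ lies
in a compact controlling subgroup $M$ with $|A|$ components. The group
$K=M\cap G$ is $A$-invariant, and it is connected since
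$M=K\rtimes A$. If $K'\supset K$ is a compact subgroup of $G$, then
(C1) gives $x^{-1}Kx\subset x^{-1}K'x\subset K$ for some $x\in L$. The
two outer groups are connected of equal dimension, so $K'=K$. Thus $K$
is maximal compact.

Now let $K$ be any $A$-invariant maximal compact subgroup of $G$. The
group $KA$ lies in a compact controlling subgroup $M$ of $L$. By
maximality $M\cap G=K$, so $M=KA$. A cocycle $\alpha$ defines a
homomorphism $\widetilde\alpha(a)=\alpha(a)a$ from $A$ onto a finite
subgroup $B$ of $L$, and
$$g^{-1}\widetilde\alpha(a)g=\alpha^g(a)\,a\qquad(g\in G).$$
Since $L=GM$, we can take $x=g\in G$ in (C1). Then $\alpha^g$ has
values in $K$, which proves surjectivity. If both $\alpha$ and
$\alpha^g$ have values in $K$, then (C2) gives $g=zk$ with
$z\in Z_L(B)_0\subset G$ and $k\in M\cap G=K$. Hence
$\alpha^g=\alpha^k$, which proves injectivity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:comp}]
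We first show that each class is open in $Z^1(A,G)$. Fix a cocycle
$\alpha$, and let $A$ act on $\g$ by
$a\cdot X=\Ad(\widetilde\alpha(a))X$. For $\lambda:A\to\g$, the map
$e^\lambda\alpha$ is a cocycle if and only if
$$\Phi(\lambda)(a,b):=e^{\lambda(a)}e^{a\cdot\lambda(b)}e^{-\lambda(ab)}=e
\qquad\text{for all }a,b\in A.$$
If $d\Phi_0(\lambda)=0$, then
$\lambda(a)=\lambda(ab)-a\cdot\lambda(b)$. Averaging over $b$ shows
that $\lambda$ lies in the space $D$ of maps $a\mapsto X-a\cdot X$ with
$X\in\g$. Let $C$ be a complement of $D$ in $\g^{|A|}$. Then $\Phi|_C$
is an immersion at $0$, so $\lambda=0$ is the only small $\lambda\in C$
for which $e^\lambda\alpha$ is a cocycle. On the other hand, the map
$G\times C\to G^{|A|}$, $(g,\lambda)\mapsto(e^\lambda\alpha)^g$, is a
submersion at $(e,0)$, since its differential has image $D+C$. Hence
every cocycle near $\alpha$ has the form $\alpha^g$.

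The classes are thus open, closed and connected in the closed set
$Z^1(A,G)$, so they are its components. As closed orbits of a smooth
action, they are submanifolds. By Theorem \ref{T:A} they all meet the
compact set $Z^1(A,K)$, so there are finitely many.
\end{proof}

\section{Nonabelian cohomology of $\Zn$}

\begin{proof}[Proof of Theorem \ref{T:Zn}]
Let $\sigma$ be the automorphism given by $1\in\Zn$, and let $O$ be the
twisted orbit corresponding to a cohomology class. We must show that
$O$ meets $T$. By Theorem \ref{T:A} and its proof, $O$ meets a
connected compact $\sigma$-invariant subgroup $K$. The automorphism
$\sigma|_K$ has finite order, so it is $1$-semisimple. By Theorem
\ref{T:Z}, $O$ contains a point $z$ of a compact torus of
$G_0^{\Zn}$.

By Proposition \ref{P:control}, $T$ lies in a connected compact
controlling subgroup $M$ of $G_0^{\Zn}$, and $T$ is a maximal torus of
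$M$. By (C1), $z$ is conjugate in $G_0^{\Zn}$ to a point of $M$. By
Theorem \ref{T:Z} for the trivial action on $M$, it is further
conjugate to a point of $T$. Conjugation by $\sigma$-fixed elements
preserves $O$, so this point lies in $O\cap T$.
\end{proof}

\end{document}
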